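\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}

\title[Sharp regularity at the fixed boundary]{Sharp regularity of the free boundary up to the fixed boundary in a semilinear problem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

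\begin{abstract}
We consider minimizers of the two-phase functional
\[
\int_{B_1^+}\big(|\nabla u|^2+2\lambda^+(u^+)^p+2\lambda^-(u^-)^p\big)\,dx,\qquad 0<p<1,
\]
which vanish on the flat part of $\pa B_1^+$. In two dimensions, Bazarganzadeh and Lindgren showed that the free boundary is $C^1$ up to this part. We prove this in every dimension and determine the optimal modulus of continuity of the normal. It is $r^{(2-3p)/(4-2p)}$ for $p<2/3$, $\exp(-c\sqrt{|\log r|})$ for $p=2/3$, and $|\log r|^{-(2-p)/(3p-2)}$ for $p>2/3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting}
Let $n\ge2$, $0<p<1$ and $\lambda^\pm>0$. We write $x=(x_1,x')\in\R\times\R^{n-1}$, $\Pi=\{x_1=0\}$, $B_r^+=B_r\cap\{x_1>0\}$ and $u^\pm=\max\{\pm u,0\}$. Balls and gradients in the variable $x'$ are denoted by $B_r'$ and $\nabla'$. Our subject is the functional
\begin{equation}\label{eq:E}
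E(u)=\int\big(|\nabla u|^2+F(u)\big)\,dx,\qquad F(u)=2\lambda^+(u^+)^p+2\lambda^-(u^-)^p .
\end{equation}
A \emph{minimizer} in an open set is a function which minimizes $E$ in every bounded open subset, subject to its own boundary values. Minimizers in $B_R^+$ or in $\R^n_+=\{x_1>0\}$ are always assumed to vanish on $\Pi$. They are extended by zero to $\{x_1<0\}$, and their derivatives on $\Pi$ are taken from the side $x_1>0$. In the sets $\Omega^\pm=\{\pm u>0\}$ a minimizer solves $\Delta u=\pm p\lambda^\pm|u|^{p-1}$. The \emph{free boundary} $\Gamma$ is the closure of $(\pa\Omega^+\cup\pa\Omega^-)\cap B_R^+$.

\begin{definition}
A minimizer $u$ in $B_R^+$ belongs to $P_R(M)$ if $|u|\le M$ and $0\in\overline{\Omega^+\cup\Omega^-}$.
\end{definition}

The last condition holds in particular when $0\in\Gamma\cap\Pi$. For $0<r<1$ put
\begin{equation}\label{eq:omega}
\omega(r)=\begin{cases}
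r^{\frac{2-3p}{2(2-p)}},&0<p<2/3,\\[2pt]
\exp\big(-c_0\sqrt{|\log r|}\big),&p=2/3,\\[2pt]
|\log r|^{-\frac{2-p}{3p-2}},&2/3<p<1,
\end{cases}
\end{equation}
where $c_0=c_0(n)>0$ is a small constant.

\begin{theorem}\label{thm:main}
There are constants $r_0,C>0$, depending only on $n,p,\lambda^\pm$ and $M$, with the following property. If $u\in P_1(M)$, then $u$ does not change sign in $B_{r_0}^+$, and
\[
\{u\ne0\}\cap B_{r_0}=\{x\in B_{r_0}:x_1>\psi(x')\}
\]
for a function $\psi\in C^1(B'_{r_0})$ with $\psi\ge0$, $\psi(0)=0$ and
\[
|\nabla\psi(x')-\nabla\psi(y')|\le C\,\omega(|x'-y'|),\qquad x',y'\in B'_{r_0}.
\]
\end{theorem}

Since $\nabla\psi=0$ wherever $\psi=0$, the free boundary touches $\Pi$ tangentially. None of the three moduli can be improved.

\begin{theorem}\label{thm:sharp}
For all $n,p,\lambda^\pm$ there are $M,c>0$ and a non-negative $u\in P_1(M)$ with $0\in\Gamma$ such that
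\[
|\nabla\psi(-re_2)-\nabla\psi(0)|\ge c\,\omega(r)\quad\text{for all small }r>0 .
\]
If $p=2/3$, the constant $c_0$ in \eqref{eq:omega} is here replaced by a larger one.
\end{theorem}

\begin{remark}
The free boundary is therefore $C^{1,\mathrm{Dini}}$ up to $\Pi$ for every $p\in(0,1)$, while a $C^{1,\alpha}$ estimate holds if and only if $p<2/3$. The threshold comes from the linearized operator $\dv(x_1^s\nabla\,\cdot\,)$, where $s=2p/(2-p)$. For this operator $\Pi$ has positive capacity exactly when $s<1$. For $s\ge1$ the linearization does not see the fixed boundary, and the decay is produced by a boundary layer.
\end{remark}

\subsection{Known results}
The interior theory of non-negative minimizers goes back to Phillips \cite{Ph} and to Alt and Phillips \cite{AP}. Restrepo and Ros-Oton \cite{RR} proved that the regular part of the free boundary is smooth, and singular cones are studied in \cite{SY,FR}. For two phases, the optimal regularity of minimizers is due to Giaquinta and Giusti \cite{GG}, and the planar free boundary was treated by Lindgren and Petrosyan \cite{LP}.

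At the fixed boundary, the closest result is that of Bazarganzadeh and Lindgren \cite{BL}. For $n=2$ they obtained Theorem \ref{thm:main} with an unspecified modulus of continuity. Their proof uses the planar classification of interior blow-ups. Wang and Yu \cite{WY} proved tangential touch in all dimensions for non-negative solutions and $1<p<2$, and left the range $0<p<1$ open. For $p=1$ we refer to \cite{SU,AMM} and \cite[Chapter 8]{PSU}. For $p=0$, tangential touch was studied in \cite{KKS}, and Chang-Lara and Savin \cite{CS} proved $C^{1,1/2}$ regularity in the one-phase case; see also \cite{FSV}. Their exponent is the limit of ours as $p\to0$.

Several of our tools are borrowed.
\begin{itemize}
\item Allen, Kriventsov and Shahgholian \cite[Section 3]{AKS} showed that flat minimizers are monotone by comparing them with their Kelvin transforms. Lemmas \ref{lem:comp} and \ref{lem:lip} adapt this argument.
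\item Lemma \ref{lem:prop} is an improvement of monotonicity of the kind used in \cite{PSU,WY}. The linearized equation has the unfavorable sign for $p<1$, so we prove it differently.
\item Theorem \ref{thm:homo} combines dimension reduction along $\Pi$, as in \cite{WY}, with Alexandrov's reflection and Caffarelli's idea of enlarging the cone of monotonicity.
\item The hodograph transform was applied to the interior problem by Carducci and Tortone \cite{CT}. The link with a thin obstacle problem was found for $p=0$ in \cite{CS}.
\end{itemize}

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:not} fixes the terminology, and Section \ref{sec:reg} recalls the regularity of minimizers.
\item Section \ref{sec:tools} contains the technical tools and classifies homogeneous minimizers in a half-space.
\item Section \ref{sec:decay} gives the rate at which the level sets flatten at a contact point.
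\item Sections \ref{sec:main} and \ref{sec:sharp} contain the proofs of Theorems \ref{thm:main} and \ref{thm:sharp}.
\end{itemize}

\section{Degenerate points, blow-ups and flatness}\label{sec:not}
Throughout the paper,
\[
\beta=\frac2{2-p}\in(1,2),\qquad s=p\beta=2(\beta-1)\in(0,2),\qquad U(x)=(x_1^+)^\beta .
\]
We call $z$ a \emph{degenerate point} of $u$ if $z\in\overline{\Omega^+\cup\Omega^-}$ and $u(z)=|\nabla u(z)|=0$. The rescalings
\[
u_{z,r}(x)=r^{-\beta}u(z+rx),\qquad u_r=u_{0,r},
\]
are again minimizers. A \emph{blow-up} at $z$ is a locally uniform limit of $u_{z,r_j}$ with $r_j\to0$. The word \emph{homogeneous} refers to the degree $\beta$.

A minimizer is \emph{normalized} if $u\ge0$ and $2\lambda^+=\beta^2$. In $\{u>0\}$ we then have
\begin{equation}\label{eq:EL}
\Delta u=\beta(\beta-1)u^{p-1},\qquad \Delta\pa_\xi u+\beta(\beta-1)(1-p)u^{p-2}\pa_\xi u=0,
\end{equation}
where $\pa_\xi u=\xi\cdot\nabla u$ for $\xi\in\R^n$. By Harnack's inequality, a non-negative $\pa_\xi u$ is positive or identically zero in each component of $\{u>0\}$. Put $c^\pm=(2\lambda^\pm/\beta^2)^{1/(2-p)}$. If $u$ minimizes \eqref{eq:E} and $\pm u\ge0$, then $\pm u/c^\pm$ is normalized.

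\begin{definition}
Let $u$ be a normalized minimizer in $B_1$ (the \emph{interior case}) or in $B_1^+$ (the \emph{boundary case}). We say that $u$ is \emph{$\e$-flat} if $|u-U|\le\e$ in $B_1$.
\end{definition}

\section{Regularity and optimal growth}\label{sec:reg}
The following estimate is essentially contained in \cite{GG} and \cite[Sections 3 and 4]{BL}. We recall the argument.

\begin{proposition}[$C^{1,\beta-1}$-estimates]\label{prop:reg}
Let $u$ be a bounded minimizer in $B_1^+$, and let $R<1$. Then $\|u\|_{C^{1,\beta-1}(\overline{B_R^+})}\le C$, where $C$ depends only on $n,p,R$ and on upper bounds for $\lambda^\pm$ and $\sup|u|$. The same holds with balls in place of half-balls.
\end{proposition}

\begin{proof}
Let $D$ be an interior ball, or a half-ball centered on $\Pi$, of radius $r$. Let $v$ be harmonic in $D$ with $v=u$ on $\pa D$. Since $F$ is H\"older continuous with exponent $p$, minimality and the H\"older and Poincar\'e inequalities give
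\[
\int_D|\nabla(u-v)|^2\le C\int_D|u-v|^p\le Cr^{n(1-p/2)+p}\Big(\int_D|\nabla(u-v)|^2\Big)^{p/2}.
\]
Thus $\int_D|\nabla(u-v)|^2\le Cr^{n+s}$. In the case of a half-ball, reflect $u$ and $v$ oddly. In both cases we get, for concentric balls with $\rho<r$,
\[
\int_{B_\rho}|\nabla u-(\nabla u)_{B_\rho}|^2\le C\Big(\frac\rho r\Big)^{n+2}\int_{B_r}|\nabla u-(\nabla u)_{B_r}|^2+Cr^{n+s}.
\]
As $s<2$, Campanato's iteration bounds $\nabla u$ in $C^{s/2}$ in terms of the local Dirichlet energy. The functions $u^\pm$ are subharmonic, so Caccioppoli's inequality bounds this energy in terms of $\sup|u|$.
\end{proof}

In particular, $|u(x)|\le C|x-z|^\beta$ at a degenerate point $z$, so blow-ups exist there. Bounded sequences of minimizers subconverge locally in $C^1$, up to $\Pi$, and the usual cut-off argument shows that the limits are minimizers.

\section{Technical tools}\label{sec:tools}

\subsection{Non-degeneracy}
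\begin{lemma}[cf.\ \cite{LP,BL}]\label{lem:nondeg}
Let $u$ be a minimizer in $B_1$ or $B_1^+$. If $z\in\overline{\Omega^\pm}$ and $\overline{B_r(z)}\subset B_1$, then $\sup_{B_r(z)}u^\pm\ge cr^\beta$, where $c=c(n,p,\lambda^\pm)>0$.
\end{lemma}

\begin{proof}
By symmetry and continuity we may take $z\in\Omega^+$. In $\Omega^+$ we have $\Delta u^{2-p}\ge(2-p)p\lambda^+$. So $u^{2-p}-c|x-z|^2$ is subharmonic there for small $c$. It is positive at $z$ and non-positive on $\pa\Omega^+$, hence positive somewhere on $\pa B_r(z)$.
\end{proof}

By Proposition \ref{prop:reg}, interpolation and Lemma \ref{lem:nondeg}, $\e$-flat minimizers satisfy, uniformly as $\e\to0$,
\begin{equation}\label{eq:close}
\|u-U\|_{W^{1,\infty}(B_{3/4})}=o(1),\qquad u=0\ \text{ in }B_{3/4}\cap\{x_1\le-o(1)\}.
\end{equation}

\subsection{Monotonicity formula}
Let $z$ be a degenerate point, either in the interior or on $\Pi$. By Weiss's formula \cite{W}, the function
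\[
W(r)=r^{-n-s}\int_{B_r(z)}\big(|\nabla u|^2+F(u)\big)-\beta r^{-n-s-1}\int_{\pa B_r(z)}u^2
\]
satisfies $W'(r)\ge r^{-n-s-2}\int_{\pa B_r(z)}((x-z)\cdot\nabla u-\beta u)^2$ for small $r$. One proves this by comparing $u$ with the homogeneous extension of its values on $\pa B_r(z)$, which is admissible also for $z\in\Pi$. Together with Lemma \ref{lem:nondeg}, the formula shows that blow-ups at degenerate points are non-zero homogeneous minimizers.

We also use the standard dimension reduction. If $u$ is homogeneous and $z\ne0$, then $(z+rx)\cdot\nabla u_{z,r}=r\beta u_{z,r}$. Every blow-up at $z$ is thus constant in the direction $z$. Its restriction to $z^\perp$ is a minimizer in dimension $n-1$, as one sees by cutting off a competitor in a long cylinder.

\subsection{Directional monotonicity}
Given a M\"obius transformation $\Phi$, let $J=|\det D\Phi|^{1/n}$ and $u_\Phi=J^{(n-2)/2}\,u\circ\Phi$.

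\begin{lemma}[Comparison]\label{lem:comp}
Let $u$ be a normalized minimizer in $B_1$ or $B_1^+$. Let $D$ be a Lipschitz domain with $\overline D\cup\Phi(\overline D)\subset B_1$. Assume that $J>1$ in $D$ and $u_\Phi\le u$ on $\pa D$. In the boundary case assume also that $u_\Phi=0$ in $D\cap\{x_1\le0\}$. Then $u_\Phi\le u$ in $D$.
\end{lemma}

\begin{proof}
The function $\gamma=J^{(n-2)/2}$ is harmonic. Hence $\gamma^2|\nabla(v/\gamma)|^2=|\nabla v|^2-\dv(v^2\nabla\gamma/\gamma)$ for any $v$. It follows that the energy of a function $f\ge0$ in $\Phi(D)$ equals
\[
\int_D\big(|\nabla f_\Phi|^2+\beta^2Kf_\Phi^p\big),\qquad K=J^{n-p(n-2)/2}>1,
\]
up to a term which depends only on the boundary values of $f$.

Put $v=u_\Phi$. Then $\max\{u,v\}$ is a competitor for $u$ in $D$, and $\min\{u,v\}$ is the transform of a competitor for $u$ in $\Phi(D)$. Adding the two energy inequalities, we find
\[
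\int_{D\cap\{v>u\}}(K-1)(v^p-u^p)\le0 .
\]
So $D\cap\{v>u\}$ is empty.
\end{proof}

\begin{lemma}[Flatness implies monotonicity]\label{lem:lip}
For every $m>0$ there is $\e=\e(n,p,m)>0$ such that every $\e$-flat minimizer satisfies
\[
|\nabla'u|\le m\,\pa_1u\quad\text{and}\quad(n-2)u\le n\,\pa_1u\qquad\text{in }B_{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1]$ and put $R=\delta/16$, $h=R\delta/(6n)$. Let $e$ be a unit vector with $e\cdot e_1\ge\delta$. We claim that for small $\e$
\begin{equation}\label{eq:sphere}
\pa_eu\ge\frac{n-2}{2R}\,u\quad\text{in }B_{1/2}\cap\{x_1<h\}.
\end{equation}
In $B_{1/2}\cap\{x_1\ge h\}$ we have $\pa_eu\ge0$ and $u\le\pa_1u$ by \eqref{eq:close}. So the claim gives the first inequality of the lemma when $\delta$ is small, and the second when $\delta=1$.

It is enough to prove \eqref{eq:sphere} at points $x^0$ with $u(x^0)>0$. Then $|x^0_1|<h$. Let $z=x^0+Re$ and $D=B_R(z)\cap\{x_1<2h\}$, and consider the inversion
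\[
\Phi(x)=z+J(x)(x-z),\qquad J(x)=R^2/|x-z|^2 .
\]
On $\overline D$ we have $z_1-x_1\ge R\delta/2=3nh$. Hence $1\le J\le4\delta^{-2}$ and $|\Phi-z|\le1/8$ there, and $\Phi$ does not increase the first coordinate. In particular $u_\Phi=0$ in $D\cap\{x_1\le0\}$ in the boundary case. On the spherical part of $\pa D$ we have $u_\Phi=u$.

For $x\in\pa D$ with $x_1=2h$, set
\[
g_u(\tau)=\tau^{(n-2)/2}u(z+\tau(x-z)),\qquad1\le\tau\le J(x).
\]
Where $g_U>0$, we have $(\log g_U)'\le\frac{n-2}2-\frac{3n}2\le-1$. Thus $g_U(\tau)\le g_U(1)-c(\tau-1)$ with $c=c(n,p,\delta)>0$. By \eqref{eq:close}, $|g_u'-g_U'|\le c$ if $\e$ is small. Therefore $u_\Phi(x)=g_u(J(x))\le g_u(1)=u(x)$.

Lemma \ref{lem:comp} now gives $u_\Phi\le u$ in $D$, with equality at $x^0$. Differentiating at $x^0$ in the inward direction $e$, we get $\frac{n-2}Ru-\pa_eu\le\pa_eu$. This is \eqref{eq:sphere}.
\end{proof}

The next lemma carries information from $\{x_1\ge h\}$ down to the free and the fixed boundary. It is essential that $h$ and $\e$ do not depend on $\xi$ and $\theta$.

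\begin{lemma}[Improvement of monotonicity]\label{lem:prop}
For every $\eta\in(0,1)$ there are $h,\e>0$, depending only on $n,p,\eta$, with the following property. Let $u$ be $\e$-flat, $\xi\in\R^n$ and $\theta>0$. Suppose that
\[
\pa_\xi u\ge-\theta\,\pa_1u\ \text{ in }B_{1/2},\qquad\pa_\xi u\ge0\ \text{ in }B_{1/2}\cap\{x_1\ge h\}.
\]
In the boundary case suppose also that $\xi_1\ge0$, or that $u$ vanishes near $\Pi\cap B_{1/2}$. Then $\pa_\xi u\ge-\eta\theta\,\pa_1u$ in $B_{1/4}$.
\end{lemma}

\begin{proof}
Given a small $h$, take $\e$ such that Lemma \ref{lem:lip} holds with $m=1$ and $u=0$ in $B_{1/2}\cap\{x_1\le-h\}$. We need only consider $x^0\in B_{1/4}$ with $u(x^0)>0$ and $|x_1^0|<h$. Put
\[
y=\big(x_1+3h,\,x'-(x^0)'\big),\qquad D=\{|x_1|<2h,\ |y'|<1/8\},
\]
and consider the conformal Killing field
\[
X=\xi+\theta\Big(\frac\eta2e_1+128\big(|y|^2e_1-2y_1y\big)\Big).
\]
Near $\overline D$ we have $\dv X=-256n\theta y_1<0$. At points near $\overline D$ where $u>0$, Lemma \ref{lem:lip} gives
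\[
Z:=X\cdot\nabla u+\frac{n-2}{2n}(\dv X)u=\pa_\xi u+\theta\Big(\frac\eta2+128|y'|^2+O(h)\Big)\pa_1u .
\]
Fix $h$ so small that $|O(h)|\le\eta/2$ and $128y_1^2<\eta/2$ near $\overline D$. Then $Z\ge0$ in $\{u>0\}$ near $\pa D$. Indeed, $128|y'|^2\ge1$ near the lateral side, $\pa_\xi u\ge0$ near the top, and $u=0$ near the bottom.

Let $\Phi_\tau$ be the flow of $-X$. It consists of M\"obius transformations, and $J_\tau>1$ on $\overline D$ for small $\tau>0$. Wherever $u_{\Phi_\tau}>0$,
\[
\pa_\tau u_{\Phi_\tau}=-J_\tau^{(n-2)/2}\,Z\circ\Phi_\tau .
\]
Hence $u_{\Phi_\tau}\le u$ on $\pa D$ for small $\tau>0$. In the boundary case we also have $u_{\Phi_\tau}=0$ in $D\cap\{x_1\le0\}$ for small $\tau$. This is clear if $u$ vanishes near $\Pi\cap B_{1/2}$, and it follows from $X_1>0$ if $\xi_1\ge0$.

By Lemma \ref{lem:comp}, $u_{\Phi_\tau}(x^0)\le u(x^0)$. Thus $Z(x^0)\ge0$, which gives the assertion because $y'=0$ at $x^0$.
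\end{proof}

\begin{corollary}\label{cor:prop}
Let $\eta\le1/2$, let $h,\e$ be as in Lemma \ref{lem:prop}, and let $u$ be $\e$-flat.
\begin{enumerate}
\item[(a)] Suppose that $\pa_\xi u\ge0$ in $B_{1/2}$ and $\pa_\xi u\ge\theta\,\pa_1u$ in $B_{1/2}\cap\{x_1\ge h\}$, where $\theta>0$. In the boundary case suppose that $\xi_1\ge\theta$, or that $u$ vanishes near $\Pi\cap B_{1/2}$. Then $\pa_\xi u\ge\frac\theta2\pa_1u$ in $B_{1/4}$.
\item[(b)] If $|\nabla'u|\le m\,\pa_1u$ in $B_{1/2}$ and $|\nabla'u|\le m'\pa_1u$ in $B_{1/2}\cap\{x_1\ge h\}$, then $|\nabla'u|\le(m'+\eta m)\pa_1u$ in $B_{1/4}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply the lemma to $\xi-\theta e_1$. For (b), apply it with $\theta=m$ to $m'e_1-e$, where $e\perp e_1$ is any unit vector.
\end{proof}

\subsection{Global minimizers}
For a minimizer in $\R^n$ or $\R^n_+$, let $\cC(u)=\{\xi:\pa_\xi u\ge0\text{ everywhere}\}$. This is a closed convex cone. If it has interior points, then any two of its translates meet, and so $\{u>0\}$ is connected.

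\begin{lemma}\label{lem:cone}
Let $u\not\equiv0$ be a normalized homogeneous minimizer in $\R^n$, $n\ge1$. If $\cC(u)$ has interior points, then $u=U$ after an orthogonal change of variables.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being immediate from \eqref{eq:EL}. Let $\xi\in\cC(u)$ with $\pa_\xi u\not\equiv0$, so that $\pa_\xi u>0$ in $\{u>0\}$. We claim that every $z\ne0$ has a neighborhood in which
\begin{equation}\label{eq:strict}
\pa_\xi u\ge c_z|\nabla u|\quad\text{for some }c_z>0 .
\end{equation}
This is clear unless $z\in\pa\{u>0\}$. A blow-up at such a point is constant in the direction $z$ and monotone in all directions of $\cC(u)$. By induction it is a rotation of $U$. So a rotation of some $u_{z,r}$ is as flat as we wish, and \eqref{eq:strict} follows from Corollary \ref{cor:prop}(a) and Lemma \ref{lem:lip}.

By homogeneity and compactness of the sphere, \eqref{eq:strict} holds everywhere with one constant. Thus $\xi$ is an interior point of $\cC(u)$. This shows that $\pa\cC(u)$ lies in the proper subspace $\{\xi:\pa_\xi u\equiv0\}$. Since $\cC(u)\neq\R^n$ has interior points, $\pa\cC(u)$ disconnects $\R^n$. The subspace is therefore a hyperplane, and $u$ depends on one variable.
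\end{proof}

\begin{theorem}\label{thm:homo}
For every $n\ge1$, the only non-zero homogeneous minimizers in $\R^n_+$ are $c^+U$ and $-c^-U$.
\end{theorem}

\begin{proof}
The case $n=1$ is immediate, and we argue by induction. Let $u$ be such a minimizer.

\step{Step 1: $u$ has a sign.} The functions $u^\pm$ are subharmonic and homogeneous. If neither vanishes identically, their restrictions to the half-sphere are positive on disjoint sets and have Rayleigh quotients at most $\beta(\beta+n-2)<2n$. This is impossible, since $2n$ is the second Dirichlet eigenvalue of the half-sphere. We may thus assume that $u$ is normalized.

\step{Step 2: Monotonicity near $\Pi$.} For each $m>0$ there is $\gamma_m\in(0,1)$ such that
\begin{equation}\label{eq:equator}
|\nabla'u|\le m\,\pa_1u\quad\text{in }N_m=\{0\le x_1<\gamma_m|x|\}.
\end{equation}
By compactness it suffices to check the inequality near each $z\in\Pi\cap\pa B_1$. It is clear if $u$ vanishes near $z$ or if $\pa_1u(z)>0$. Otherwise $z$ is degenerate, the blow-ups at $z$ equal $U$ by induction, and Lemma \ref{lem:lip} applies.

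\step{Step 3: $e_1$ is an interior point of $\cC(u)$.} Let $e$ be a unit vector with $|e-e_1|\le\gamma_1/10$, so that $\pa_eu\ge0$ in $N_1$. Fix $x^0\in\R^n_+$ and put
\[
\Sigma=\{x\in\R^n_+:(x-x^0)\cdot e<0\},\qquad x^*=x-2\big((x-x^0)\cdot e\big)e .
\]
The reflection maps $\Sigma$ into $\R^n_+$, so $u^*(x)=u(x^*)$ is a minimizer in $\Sigma$. Clearly $u\le u^*$ on $\pa\Sigma$. For $x\in\Sigma$,
\[
x_1+\tfrac12|x^*-x|\le|x^0|+\tfrac{\gamma_1}{10}|x| .
\]
If $|x|$ is large, the segment $[x,x^*]$ therefore lies in $N_1$, and $u(x)\le u^*(x)$. So $\varphi=(u-u^*)^+\chi_\Sigma$ is Lipschitz and has bounded support.

On a large bounded part of $\Sigma$ we have $E(u-\varphi)+E(u^*+\varphi)=E(u)+E(u^*)$ and $E(u^*+\varphi)\ge E(u^*)$. Hence $u-\varphi$ is also a minimizer in $\R^n_+$. Near a point where $u>0$ and $\varphi=0$, both $u$ and $u-\varphi$ solve the first equation in \eqref{eq:EL}. By the strong maximum principle, $\{\varphi=0\}$ is open and closed in $\{u>0\}$. Every component of $\{u>0\}$ is a cone, so it meets $\{\varphi=0\}$. Thus $\varphi\equiv0$, which gives $\pa_eu(x^0)\ge0$.

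\step{Step 4: Conclusion.} Let $\xi\in\cC(u)$ with $\xi_1>0$. Since $u=0$ on $\Pi$, we have $\pa_\xi u\not\equiv0$, and so $\pa_\xi u>0$ in the connected set $\{u>0\}$. Again \eqref{eq:strict} holds near every $z\ne0$. For $z\in\Pi$ this follows from \eqref{eq:equator} with small $m$. For $z\in\pa\{u>0\}\setminus\Pi$ it follows as before from Corollary \ref{cor:prop}(a), since Step 3 lets us apply Lemma \ref{lem:cone} to the blow-ups.

So $\cC(u)\cap\{\xi_1>0\}$ is non-empty, open and closed in $\{\xi_1>0\}$. Hence $\cC(u)\supset\{\xi_1\ge0\}$, and $u$ depends only on $x_1$.
\end{proof}

\section{Optimal decay at contact points}\label{sec:decay}

\begin{definition}
For $m>0$, let $\cS(m)$ be the class of normalized minimizers in $B_8^+$ for which the origin is a degenerate point and $|\nabla'u|\le m\,\pa_1u$ in $B_8^+$.
\end{definition}

If $u\in\cS(m)$, then $u_r\in\cS(m)$ for all $r\le1$. In this section $c$ and $C$ depend only on $n$ and $p$ unless otherwise indicated, and $m$ is assumed to be small. Our goal is the following result.

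\begin{proposition}\label{prop:decay}
There is $m_*=m_*(n,p)>0$ such that $u\in\cS(m_*)$ implies $u_r\in\cS(C\omega(r))$ for $0<r\le1/2$.
\end{proposition}

\subsection{The hodograph transform}
A function $u\in\cS(m)$ is non-decreasing in $B_8$ in all directions $\xi$ with $\xi_1\ge m|\xi'|$. Hence $\{u>0\}=\{x_1>\psi(x')\}$ in $B_7$, where $\psi\ge0$ is $m$-Lipschitz and $\psi(0)=0$. Let $w=u^{1/\beta}$. We use the coordinates $y=(t,x')$ with $t=w(x)$, and define $H$, $\phi$ and $b$ by
\[
w(H(t,x'),x')=t,\qquad\phi=t-H,\qquad b=(\pa_1w)^2-1 .
\]
From now on $e$ denotes a unit vector orthogonal to $e_1$. We have
\begin{equation}\label{eq:dphi}
\phi_e=\frac{\pa_eu}{\pa_1u},\qquad\phi_t=1-(1+b)^{-1/2}.
\end{equation}
The rescaling $u_r$ corresponds to $\phi(ry)/r$.

\begin{lemma}\label{lem:hodo}
Let $u\in\cS(m)$. Then $\phi$ is well defined, smooth and Lipschitz in $Q=(0,2)\times B_2'$, with $|\nabla'\phi|\le m$ and $\phi(0,\cdot)=-\psi$. Moreover, with $\mu=C_1m$ for a suitable $C_1(n,p)$:
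\begin{enumerate}
\item[(i)] $t^{s+\mu}\big(b+\frac\mu{s+\mu}\big)$ is non-negative and non-decreasing in $t$, and $t^{s-\mu}\big(b-\frac\mu{s-\mu}\big)$ is non-increasing in $t$.
\item[(ii)] $-Cm\le b\le Cmt^{-s-\mu}$. If $x'=0$ or $\psi(x')>0$, then $|b(t,x')|\le Cm$.
\item[(iii)] $|\phi(y)|\le Cm|y|$, and $u_{z,1}$ is $Cm$-flat for every $z\in\Pi\cap\overline{B_1}$.
\item[(iv)] If $\pa_\xi u\ge0$ in $B_8^+$, then $g=\xi_1+\xi'\cdot\nabla'\phi$ satisfies $|\nabla g|\le Cg/t$ for $t\ge Cm$. In particular $|\nabla\phi_e|\le Cm/t$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1: Interior estimates.} Let $|x'|<3$, $\psi(x')<x_1<3$ and $d=x_1-\psi(x')$. By Lemma \ref{lem:nondeg}, $u\ge cd^\beta$ at some point within distance $d/4$ of $(\psi(x'),x')$. By monotonicity, $u\ge cd^\beta$ in all of $B_{d/2}(x)$. The potential in the second equation of \eqref{eq:EL} is thus at most $Cd^{-2}$ in this ball. Harnack's inequality and gradient estimates give
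\begin{equation}\label{eq:harnack}
|\nabla\pa_\xi u|\le C\,\pa_\xi u/d\qquad\text{whenever }\pa_\xi u\ge0\text{ in }B_8^+ .
\end{equation}
In particular $\pa_1u>0$. Taking $\xi=me_1\pm e$, we get
\begin{equation}\label{eq:second}
|\nabla\pa_eu|\le Cm\,\frac{\pa_1u}d,\qquad\big|\pa_{11}u-\beta(\beta-1)u^{p-1}\big|\le Cm\,\frac{\pa_1u}d .
\end{equation}

\step{Step 2: A differential inequality.} By \eqref{eq:second}, $d^{Cm}\pa_1u$ increases with $x_1$. Integration gives $u\le2d\,\pa_1u$, so that $w\le4dq$, where $q=\pa_1w$. The second inequality in \eqref{eq:second} becomes
\[
\big|w\,\pa_1q+(\beta-1)(q^2-1)\big|\le Cm\,wq/d\le Cmq^2 .
\]
Since $\pa_1=q\,\pa_t$, this means that
\[
|t\,b_t+sb|\le\mu(1+b).
\]
Both monotonicity statements in (i) follow. As $b>-1$, the first quantity in (i) has a non-negative limit at $t=0$. This completes (i) and gives $b\ge-Cm$.

If $x'=0$ or $\psi(x')>0$, then $\nabla u$ vanishes at $(\psi(x'),x')$. Proposition \ref{prop:reg} and $w\ge cd$ show that $b(\cdot,x')$ is bounded. The second quantity in (i) then tends to zero as $t\to0$, and so $b\le Cm$.

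\step{Step 3: Conclusion.} We now know that $w(x_1,0)=(1+O(m))x_1$. By monotonicity $w(3,x')>2$, so $H$ is defined for $0<t\le2$, $|x'|<3$. By \eqref{eq:dphi}, $|\nabla'\phi|\le m$, $-Cm\le\phi_t\le1$ and $|\phi(t,0)|\le Cmt$. This proves (iii), because $\phi=w-x_1$.

It also gives $d\ge t-Cm$ and $H_t\le2$. Since $g=\pa_\xi u/\pa_1u$, (iv) follows from \eqref{eq:harnack}. Finally,
\[
|\pa_e\log H_t|=|\pa_1(\pa_eu/\pa_1u)|\le Cm/d .
\]
Integrating along $\{t=2\}$ from $x'=0$, we get $|b(2,x')|\le Cm$. The remaining bound in (ii) now follows from (i).
\end{proof}

For $\xi_1<1$, let $\cA(\xi)$ be the gradient of $|\xi|^2/(2-2\xi_1)$, and put $G=\cA(\nabla\phi)-\nabla\phi$. By \eqref{eq:dphi},
\begin{equation}\label{eq:A}
\cA(\nabla\phi)=\Big(\tfrac12\big(b+(1+b)|\nabla'\phi|^2\big),\ \sqrt{1+b}\,\nabla'\phi\Big),
\end{equation}
and therefore
\begin{equation}\label{eq:G}
|G|\le C\big(m^2+\min\{|b|,b^2\}\big).
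\end{equation}

\begin{lemma}\label{lem:weak}
We have $\dv(t^s\cA(\nabla\phi))=0$ in $Q$. There is a bounded function $a\ge0$ on $B_2'$ with $a\psi=0$ such that
\begin{equation}\label{eq:weak}
\int_Qt^s(\nabla\phi+G)\cdot\nabla\zeta\,dy=-\int_{B_2'}a(x')\,\zeta(0,x')\,dx'
\end{equation}
for all Lipschitz $\zeta$ with compact support in $[0,2)\times B_2'$.
\end{lemma}

\begin{proof}
In the new variables the energy takes the form
\[
\beta^2\int w^s(|\nabla w|^2+1)\,dx=\beta^2\int t^s\Big(2+\frac{|\nabla\phi|^2}{1-\phi_t}\Big)dy .
\]
Small smooth perturbations of $\phi$ with compact support in $Q$ correspond to competitors for $u$, and this gives the equation. The field $t^s\cA(\nabla\phi)$ is bounded. Its first component equals $\frac12(\beta^{-2}|\nabla u|^2-t^s)$, which tends uniformly to $a(x')=\frac12\beta^{-2}|\nabla u(\psi(x'),x')|^2$ as $t\to0$. Integration by parts gives \eqref{eq:weak}.
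\end{proof}

Below we write $L=\Delta+\frac st\pa_t=t^{-s}\dv(t^s\nabla\,\cdot\,)$.

\subsection{The case $p\ge2/3$}
Here $1\le s<2$. Define
\[
\kappa(m)=\Big(\int_m^1t^{-s}\,dt\Big)^{-1}.
\]
Thus $\kappa(m)=1/|\log m|$ if $s=1$, and $\kappa(m)$ is comparable to $m^{s-1}$ if $s>1$. In both cases $m/\kappa(m)\to0$ as $m\to0$. We measure the flux through the level $t=m$ by
\[
A(x')=m^s\,\tilde b(m,x'),\qquad\text{where }\tilde b=b+\frac\mu{s+\mu}\ge0,
\]
and we put $\vartheta=A/(m\kappa(m))$.

\begin{lemma}[The boundary layer]\label{lem:layer}
Let $s\ge1$, $u\in\cS(m)$, $x'\in B_2'$ and $0<\tau\le1$. Then:
\begin{enumerate}
\item[(i)] $0\le\vartheta\le C$.
\item[(ii)] $\phi(\tau,x')\le Cm\big(\sqrt{\vartheta(x')}+\tau\big)$.
\item[(iii)] If $\phi(\tau,x')<-Cm\tau$, then $\vartheta(x')\le Cm/\kappa(m)$.
\item[(iv)] If $\chi\in C^4_c(B_2)$ is even in $t$, then
\[
\Big|\int_Qt^s\phi_e\,L\chi\,dy+\frac12\int_{B_2'}A(x')\,\pa_e\chi(0,x')\,dx'\Big|\le C_\chi m^2 .
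\]
\end{enumerate}
\end{lemma}

\begin{proof}
For small $m$ we have $(2/m)^\mu\le2$ and $s+\mu\le2$. So Lemma \ref{lem:hodo}(i) gives
\begin{equation}\label{eq:profile}
\begin{aligned}
\tfrac12At^{-s}\le\tilde b&\le2At^{-s}+Cm&&\text{for }m\le t<2,\\
\tilde b&\le Am^{-s}(m/t)^2&&\text{for }t\le m.
\end{aligned}
\end{equation}
By \eqref{eq:dphi}, $c\min\{1,\tilde b\}-Cm\le\phi_t\le\min\{1,\tilde b\}$.

(i) Since $|\phi|\le Cm$, we obtain $\int_m^1\min\{1,At^{-s}\}\,dt\le C_2m$. The integrand is non-increasing, so it is less than $1$ at $t=(C_2+2)m$. Hence $A\le Cm^s$. The integrand is then at least $cAt^{-s}$ on $[m,1]$, and $A\le Cm\kappa(m)$ follows.

(ii) We have $\phi(0,x')\le0$ and $Am^{-s}\le C\vartheta$. Therefore
\[
\phi(\tau,x')\le\int_0^m\min\Big\{1,\frac{C\vartheta m^2}{t^2}\Big\}dt+2A\int_m^1t^{-s}dt+Cm\tau\le Cm(\sqrt\vartheta+\vartheta+\tau),
\]
and $\vartheta\le C\sqrt\vartheta$ by (i).

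(iii) Since $\phi_t\ge-Cm$, the hypothesis implies $\psi(x')>0$. Then $A\le Cm^{1+s}\le Cm^2$ by Lemma \ref{lem:hodo}(ii).

(iv) Let $\zeta=\pa_e\chi$, and test the equation with $\zeta$ in $\{t>m\}$. On $\{t=m\}$, the first component of $t^s\cA(\nabla\phi)$ is $A/2+O(m^2)$ by \eqref{eq:A}, and $\zeta(m,x')=\zeta(0,x')+O(m^2)$. By \eqref{eq:G}, \eqref{eq:profile} and (i),
\[
\int_m^2t^s|G|\,dt\le Cm^2+CA^2/\kappa(m)\le Cm^2 .
\]
Also $\int_0^mt^s|\nabla\phi|\,dt\le Cm^2$. Hence
\[
\int_Qt^s\nabla\phi\cdot\nabla\zeta=-\frac12\int_{B_2'}A\,\zeta(0,\cdot)+O(m^2).
\]
The left-hand side equals $-\int t^s\phi\,\pa_eL\chi=\int t^s\phi_eL\chi$.
\end{proof}

\begin{lemma}\label{lem:gain}
If $s\ge1$ and $u\in\cS(m)$, then $u_{1/32}\in\cS\big(m-cm\kappa(m)\big)$.
\end{lemma}

\begin{proof}
Fix $e$ and put $g=m-\phi_e\ge0$ and $g_0=g(1/4,0)$. Lemma \ref{lem:hodo}(iv) shows that, for fixed $h>0$ and small $m$, $g$ is comparable to $g_0$ in $Q\cap\{t\ge h\}$, with constants depending on $h$. We claim that
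\begin{equation}\label{eq:gain}
g_0\ge cm\kappa(m).
\end{equation}

Let $P=1-|x'|^2+nt^2$, so that $LP>0$. Let $\chi$ be the product of $(P^+)^5$ and an even cut-off function of $t$ which equals $1$ for $|t|\le1/(2n)$ and $0$ for $|t|\ge1/n$. Then $L\chi\ge0$ for $t\le1/(2n)$, and $\int_Qt^sL\chi=0$. Hence
\[
\int_Qt^s\phi_eL\chi=-\int_Qt^sg\,L\chi\le Cg_0 ,
\]
and Lemma \ref{lem:layer}(iv) yields
\begin{equation}\label{eq:moment}
\int_{B_1'}\vartheta(x')\,(x'\cdot e)(1-|x'|^2)^4\,dx'\le C\,\frac{g_0+m^2}{m\kappa(m)} .
\end{equation}

Suppose that \eqref{eq:gain} is false. Then there is a sequence of minimizers with $m\to0$ along which the right-hand side of \eqref{eq:moment} tends to zero. After rotations, $e$ is fixed. We have $\phi_e/m\to1$ locally uniformly in $Q$. Since $|\nabla'\phi|\le m$, also $\nabla'\phi/m\to e$. By Lemma \ref{lem:hodo}(iii), for each fixed $\tau\in(0,1]$,
\[
|\phi(\tau,x')/m-x'\cdot e|\le C\tau+o(1).
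\]
Fix $x'$ and take $\tau$ to be a small multiple of $|x'\cdot e|$. If $x'\cdot e<0$, then $\vartheta(x')\to0$ by Lemma \ref{lem:layer}(iii). If $x'\cdot e>0$, then $\liminf\vartheta(x')\ge c(x'\cdot e)^2$ by Lemma \ref{lem:layer}(ii). As $\vartheta$ is bounded, Fatou's lemma shows that the left-hand side of \eqref{eq:moment} has a positive lower limit. This contradiction proves \eqref{eq:gain}.

Now let $\xi=me_1-e$, and take $h$ from Corollary \ref{cor:prop} with $\eta=1/2$. By \eqref{eq:gain} and $|t-x_1|\le Cm$, we have $\pa_\xi u\ge\theta\,\pa_1u$ in $B_{1/2}\cap\{x_1\ge h\}$, where $\theta=cm\kappa(m)\le\xi_1$. Part (a) of the corollary gives $\pa_eu\le(m-\theta/2)\pa_1u$ in $B_{1/4}$. Since $e$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay} for $p\ge2/3$]
By Lemma \ref{lem:gain}, $u_{32^{-k}}\in\cS(m_k)$, where $m_0=m_*$ and $m_{k+1}=m_k(1-c\kappa(m_k))$. If $s>1$, then $m_{k+1}^{1-s}\ge m_k^{1-s}+c$, so $m_k\le Ck^{-1/(s-1)}$. Here $1/(s-1)=(2-p)/(3p-2)$. If $s=1$, then $(\log m_{k+1})^2\ge(\log m_k)^2+c$, so $m_k\le e^{-\sqrt{ck}}$.
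\end{proof}

\subsection{The case $p<2/3$}
Here $0<s<1$. Put
\[
\sigma=\frac{1-s}2=\frac{2-3p}{2(2-p)},\qquad S=\pa B_1\cap\{t>0\},\qquad\|f\|_\rho^2=\int_St^sf(\rho y)^2 .
\]
A \emph{solution of the thin obstacle problem} is a minimizer $v$ of $\int_{B_1^+}t^s|\nabla v|^2$ with given values on $S$, under the constraint $v\le0$ on $\{t=0\}$. Solutions are unique. They depend on the data monotonically, and contractively in the supremum norm. We use two results of Caffarelli, Salsa and Silvestre \cite{CSS}; see also \cite[Section 2]{FS}.
\begin{enumerate}
\item[(T1)] In $\overline{B_{1/2}^+}$ one has $\nabla'v\in C^\sigma$ and $t^sv_t\in C^\alpha$ for every $\alpha<1-\sigma$, with norms controlled by $\sup|v|$. On $\{t=0\}$, the flux $t^sv_t$ vanishes wherever $v<0$.
\item[(T2)] Almgren's frequency $\rho\frac{d}{d\rho}\log\|v\|_\rho$ is non-negative and non-decreasing in $\rho\in(0,1)$.
\end{enumerate}
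Suppose that both $v$ and its flux vanish at the origin. Then $\nabla'v(0)=0$ by the constraint, and (T1) gives $v=O(|y|^\gamma)$ for every $\gamma<1+\sigma$. By (T2) the frequency is at least $1+\sigma$, and so
\begin{equation}\label{eq:almgren}
\|v\|_\rho\le\rho^{1+\sigma}\|v\|_1,\qquad0<\rho\le1 .
\end{equation}
There is no constant in \eqref{eq:almgren}, and this allows us to reach the exponent $\sigma$ itself.

\begin{lemma}\label{lem:thin}
Let $s<1$ and $u\in\cS(m)$. There is $\delta=\delta(n,p)>0$ such that:
\begin{enumerate}
\item[(i)] $\int_{B_1^+}t^s|G|^2\le Cm^{2+2\delta}$.
\item[(ii)] $\|\phi\|_{1/32}\le32^{-1-\sigma}\|\phi\|_1+Cm^{1+\delta}$.
\item[(iii)] For each $\eta\in(0,1)$ there is $C_\eta$ such that $u_{1/32}\in\cS(\eta m+C_\eta\|\phi\|_1)$, provided $m$ is small depending on $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\in\R$, let $v_\tau$ solve the thin obstacle problem with data $\phi+\tau t^{1-s}$ on $S$.

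\step{Step 1: $\phi$ is close to $v_0$.} Choose $\delta_1\in(0,1)$ with $s(1+2\delta_1)<1$. By \eqref{eq:G} and Lemma \ref{lem:hodo}(ii), $|G|\le C(mt^{-s-\mu})^{1+\delta_1}$ in $B_1^+$. For small $m$ this proves (i) with any $\delta\le\delta_1$.

By density and the trace theorem, we may use $\zeta=\phi-v_0$, extended by zero, in \eqref{eq:weak}. Since $a\,\phi(0,\cdot)=0$, the right-hand side is $\int av_0\le0$. On the other hand, $\int t^s\nabla v_0\cdot\nabla\zeta\ge0$, because $\phi$ is a competitor for $v_0$. Subtracting, we get $\int t^s|\nabla\zeta|^2\le\int t^s|G|^2$. Integration along rays from $S$ then gives
\begin{equation}\label{eq:approx}
\|\phi-v_0\|_\rho\le C\rho^{-n/2}m^{1+\delta_1},\qquad0<\rho\le1 .
\end{equation}

\step{Step 2: Choice of $\tau$.} For $\tau>\tau'$, the difference $v_\tau-v_{\tau'}$ is non-negative and solves $Lv=0$ in $B_1^+$. Since $Lt^{1-s}=0$, comparison gives
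\begin{equation}\label{eq:family}
(\tau-\tau')\,t^{1-s}\le v_\tau-v_{\tau'}\le\tau-\tau' .
\end{equation}
By (T1), the value and the flux of $v_\tau$ at the origin are therefore continuous in $\tau$.

As $\tau\to\pm\infty$, $v_\tau/|\tau|$ converges uniformly to the solution with data $\pm t^{1-s}$. For the plus sign this solution is $t^{1-s}$, whose flux is positive. So $v_\tau(0)=0$ for large $\tau$, by (T1). For the minus sign it is the solution of the unconstrained problem, which is negative at the origin by the mean value property. Hence $\tau_*=\inf\{\tau:v_\tau(0)=0\}$ is finite.

For $\tau<\tau_*$ the flux of $v_\tau$ vanishes at the origin. By continuity, both $v_{\tau_*}$ and its flux vanish there. So \eqref{eq:almgren} holds for $v_{\tau_*}$.

\step{Step 3: Proof of (ii).} By \eqref{eq:family}, \eqref{eq:almgren}, \eqref{eq:approx} and Lemma \ref{lem:hodo}(iii),
\[
c|\tau_*|\rho^{1-s}\le\|v_{\tau_*}-v_0\|_\rho\le C\rho^{1+\sigma}(m+|\tau_*|)+C\rho^{-n/2}m^{1+\delta_1}+Cm\rho .
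\]
The choice $\rho=m^{\delta_1/(2n)}$ gives $|\tau_*|\le Cm^{1+\delta}$ with $\delta=s\delta_1/(2n)$. Hence $\|\phi-v_{\tau_*}\|_\rho\le Cm^{1+\delta}$ for $\rho=1$ and $\rho=1/32$. Now (ii) follows from \eqref{eq:almgren}.

\step{Step 4: Proof of (iii).} Take $h$ from Corollary \ref{cor:prop} with $\eta/2$ in place of $\eta$. By (T2), $\|v_0\|_\rho\le\|\phi\|_1$. Together with \eqref{eq:approx}, this bounds the $L^2$ norm of $\phi$ in $B_1\cap\{t>h/4\}$ by $C_h(\|\phi\|_1+m^{1+\delta})$. We compare $\phi_e$ with its mollification at a scale $\rho<h/4$. By Lemma \ref{lem:hodo}(iv),
\[
|\phi_e|\le C\rho m/h+C_{h,\rho}\big(\|\phi\|_1+m^{1+\delta}\big)\quad\text{in }B_{2/3}\cap\{t\ge h/2\}.
\]
If first $\rho$ and then $m$ are small, the right-hand side is at most $\eta m/2+C_\eta\|\phi\|_1$. Corollary \ref{cor:prop}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay} for $p<2/3$]
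Let $\eta=32^{-\sigma}/2$ and $\Lambda=C_\eta/\eta$, and let $\phi^k$ correspond to $u_{32^{-k}}$. Consider the statement
\[
u_{32^{-k}}\in\cS(m_k)\quad\text{and}\quad\|\phi^k\|_1\le m_k/\Lambda .
\]
By Lemma \ref{lem:hodo}(iii), it holds for $k=0$ with $m_0=Cm_*$. By Lemma \ref{lem:thin}, it passes from $k$ to $k+1$ with
\[
m_{k+1}=32^{-\sigma}m_k(1+Cm_k^\delta),
\]
as long as $m_k$ is small. If $m_*$ is small, the $m_k$ decrease geometrically. Then $\prod(1+Cm_k^\delta)$ is bounded, and $m_k\le C\,32^{-k\sigma}$.
\end{proof}

\subsection{An estimate away from the fixed boundary}
\begin{lemma}\label{lem:interior}
Let $0<p<1$, $u\in\cS(m)$ and $|z'|=1$. If $\psi>0$ in $B_1'(z')$, then $\psi\in C^{1,1/2}(B'_{1/4}(z'))$ and $[\nabla\psi]_{C^{1/2}(B'_{1/4}(z'))}\le Cm$.
\end{lemma}

\begin{proof}
Above $B_1'(z')$ we have $a=0$ and, by Lemma \ref{lem:hodo}(ii), $|\nabla\phi|\le Cm$. Let $v$ be a difference quotient of $\phi$ in a direction $e$, with small step. It is Lipschitz and $|v|\le m$. By \eqref{eq:weak}, it is a weak solution of $\dv(t^s\mathbf M\nabla v)=0$ in $B^+_{3/4}((0,z'))$, with the natural boundary condition on $\{t=0\}$. Here $|\mathbf M-I|\le Cm$, because $D\cA(0)=I$.

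For $y\in\{0\}\times B'_{1/4}(z')$ and $r\le1/4$, let $\mathcal E(r)=\int_{B_r^+(y)}t^s|\nabla v|^2$. Caccioppoli's inequality gives $\mathcal E(1/4)\le Cm^2$. Let $\bar v$ solve $L\bar v=0$ in $B_r^+(y)$, with the natural condition on $\{t=0\}$ and $\bar v=v$ on the rest of the boundary. Then $\int t^s|\nabla(v-\bar v)|^2\le Cm^2\mathcal E(r)$. The gradient estimate for even solutions \cite[Theorem 1.2]{STV}, valid for all $s>-1$, and the weighted Poincar\'e inequality give
\[
\sup_{B^+_{r/2}(y)}|\nabla\bar v|^2\le Cr^{-n-s}\int_{B_r^+(y)}t^s|\nabla\bar v|^2 .
\]
Hence $\mathcal E(\rho)\le C\big((\rho/r)^{n+s}+m^2\big)\mathcal E(r)$ for $\rho\le r$. For small $m$, iteration yields $\mathcal E(\rho)\le Cm^2\rho^{n+s-1}$.

By the Poincar\'e inequality and dyadic summation, the weighted mean of $|v-v(y)|$ over $B^+_\rho(y)$ is at most $Cm\rho^{1/2}$. Therefore $[v(0,\cdot)]_{C^{1/2}(B'_{1/4}(z'))}\le Cm$. We conclude by letting the step tend to zero.
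\end{proof}

\section{Proof of the main theorem}\label{sec:main}
We decrease $m_*$ so that Lemma \ref{lem:interior} holds for $m\le m_*$. It remains to find one scale, bounded from below, at which $u$ is flat.

\begin{proposition}\label{prop:start}
For every $\e>0$ there is $\rho=\rho(\e,n,p,\lambda^\pm,M)>0$ such that the following holds. If $u\in P_1(M)$ vanishes at some point of $B_\rho^+$, then for some $r\in[\rho,1/2]$ one of the functions $\pm u_r/c^\pm$ is $\e$-flat. In particular, it is non-negative in $B_1$.
\end{proposition}

\begin{proof}
Suppose that there are counterexamples $u^j$ with $\rho_j\to0$. A subsequence converges locally in $C^1$, up to $\Pi$, to a minimizer $u$. By Rolle's theorem, $\pa_1u^j$ vanishes somewhere in $B^+_{\rho_j}$. Together with Lemma \ref{lem:nondeg}, this shows that the origin is a degenerate point of $u$.

By Theorem \ref{thm:homo}, $u$ has the blow-up $c^+U$ or $-c^-U$; say the first. Given $\e'>0$, we can thus fix $r<1/4$ such that $|u^j_r-c^+U|\le\e'$ in $B_2$ for large $j$. If $\e'$ is small, Lemma \ref{lem:nondeg} rules out negative values of $u_r^j$ in $B_1$. So $u^j_r/c^+$ is $\e$-flat for large $j$, a contradiction.
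\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\e$ from Lemma \ref{lem:lip} with $m=m_*$, and $\rho$ from Proposition \ref{prop:start}. If $u$ has no zero in $B_\rho^+$, the theorem holds with $\psi=0$. Otherwise we rescale by a factor $r\in[\rho,1/2]$ and normalize. We may then assume that $u\ge0$ and $|\nabla'u|\le m_*\pa_1u$ in $B_{1/2}$. In $B_{1/4}$ the set $\{u>0\}$ is the epigraph of a Lipschitz function $\psi\ge0$ with $\psi(0)=0$.

For $x'\in B'_{1/100}$, let $R(x')$ be the distance from $x'$ to $\{\psi=0\}$. Suppose that $R=R(x')>0$, and let $z'$ be a nearest zero of $\psi$. The point $z=(0,z')$ is a limit of free boundary points in $\{x_1>0\}$, where $\nabla u=0$. So $z$ is degenerate and $u_{z,1/32}\in\cS(m_*)$. By Proposition \ref{prop:decay}, $u_{z,R}\in\cS(\min\{m_*,C\omega(R)\})$. With Lemma \ref{lem:interior} we obtain
\begin{equation}\label{eq:final}
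\begin{gathered}
\psi(x')\le CR\,\omega(R),\qquad|\nabla\psi(x')|\le C\omega(R),\\
[\nabla\psi]_{C^{1/2}(B'_{R/4}(x'))}\le C\omega(R)R^{-1/2}.
\end{gathered}
\end{equation}
By the first bound, $\psi$ is differentiable at each of its zeros, with vanishing gradient.

Now let $x',y'\in B'_{1/100}$ with $R=R(x')\ge R(y')$, and put $\ell=|x'-y'|>0$.

\step{Case 1: $\ell\ge R/4$.} By \eqref{eq:final}, both $|\nabla\psi(x')|$ and $|\nabla\psi(y')|$ are at most $C\omega(4\ell)\le C\omega(\ell)$.

\step{Case 2: $\ell<R/4$.} By \eqref{eq:final},
\[
|\nabla\psi(x')-\nabla\psi(y')|\le C\omega(R)(\ell/R)^{1/2}\le C\omega(\ell),
\]
since $\omega(r)r^{-1/2}$ is decreasing for small $r$ in all three cases of \eqref{eq:omega}.

Scaling back proves the theorem.
\end{proof}

\section{Sharpness of the modulus}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Fubini's theorem, a minimizer remains one when variables are added on which it does not depend. It is therefore enough to find a normalized example in some half-disc of $\R^2$.

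\step{Step 1: A monotone minimizer.} Let $N,\ell>2$. Let $V\ge0$ minimize the normalized one-dimensional energy on $(0,1)$ with $V(0)=0$ and $V(1)=N$. On the boundary of $T=(0,1)\times(-\ell,2)$ we prescribe the values $V(x_1)\min\{1,x_2^+\}$. The minimizers with these data take values in $[0,N]$ and form a compact subset of $L^2(T)$. Let $u$ be one with the least integral.

Suppose that $\tilde u$ is a minimizer in a rectangle $T'\subset T$ and $u\le\tilde u$ on $\pa T'$. Replacing $u$ by $\min\{u,\tilde u\}$ in $T'$ gives another minimizer, so $u\le\tilde u$ in $T'$. We apply this first to $\tilde u=V(x_1)$, and then to $\tilde u=u(\cdot+\tau e_2)$ in $(0,1)\times(-\ell,2-\tau)$. It follows that $\pa_2u\ge0$.

In the square $(0,1)\times(1,2)$, let $\bar u$ be the harmonic function with the boundary values of $u/N$. It is non-negative, vanishes on $\Pi$ and equals $1$ on $\{x_1=1\}$. So $\pa_1\bar u(0,3/2)\ge c$. By minimality, $\int|\nabla(u/N-\bar u)|^2\le CN^{p-2}$. Proposition \ref{prop:reg} applied to $u/N$ now shows that $\pa_1u(0,3/2)>0$ for some large $N$ independent of $\ell$. We fix this $N$.

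Since $u$ is subharmonic, $u\le2Ne^{x_2}\cos x_1$. By Lemma \ref{lem:nondeg}, $u$ vanishes near $(0,1-\ell)$ if $\ell$ is large. We translate to the origin the point of $\Pi\cap\overline{\{u>0\}}$ with the least second coordinate. It is a degenerate point. By Theorem \ref{thm:main} and $\pa_2u\ge0$, near the origin we have
\[
\psi>0\ \text{ for }x_2<0,\qquad\psi=0\ \text{ for }x_2\ge0,\qquad\pa_2u>0\ \text{ in }\{u>0\}.
\]

\step{Step 2: Comparable quantities.} For small $r$, let $m(r)$ be the least $m$ with $u_r\in\cS(m)$. By Section \ref{sec:main}, $0<m(r)\le C\omega(r)$. Write $\phi_2=\pa_{x_2}\phi>0$ and $\nu(r)=\phi_2(r/4,0)\le m(r)$.

By Lemma \ref{lem:hodo}(iv), for fixed $h$ and small $r$, $\phi_2$ is comparable to $\nu(r)$ in $rQ\cap\{t\ge hr\}$. In particular $C_3^{-1}\nu(r)\le\nu(r')\le C_3\nu(r)$ for $r/32\le r'\le r$. Corollary \ref{cor:prop}(b) with $\eta=1/(2C_3)$ gives $m(r/32)\le\eta m(r)+C\nu(r)$. Hence
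\[
\frac{m(r/32)}{\nu(r/32)}\le\frac12\,\frac{m(r)}{\nu(r)}+C .
\]
So $m(r_k)\le C\nu(r_k)$ for $r_k=32^{-k}$ and all large $k$.

If $s\ge1$, put $\sigma=0$ and $\Psi=1$. If $s<1$, put $\sigma=(1-s)/2$ and $\Psi=(|y|-x_2)^\sigma$. In both cases a computation gives $L\Psi=0$ and $\pa_2\Psi=-\sigma\Psi/|y|$. Fix $f\in C_c^\infty((1/2,1))$ with $f\ge0$, $f\not\equiv0$, and define
\[
I_k=\int_{B_1^+}t^s\,\phi_2(r_ky)\,\Psi(y)f(|y|)\,dy .
\]
Then $I_k$, $\nu(r_k)$ and $m_k:=m(r_k)$ are comparable.

\step{Step 3: An approximate mean value property.} We claim that
\begin{equation}\label{eq:mean}
|I_k-32^\sigma I_{k+1}|\le\begin{cases}Cm_k\,\kappa(m_k),&s\ge1,\\ Cm_k^{1+\delta},&s<1.\end{cases}
\end{equation}
In this step $\phi$ and $G$ refer to $u_{r_k}$. Let $\gamma=2+s+2\sigma$ and $\tilde f(\rho)=f(\rho)-32^\gamma f(32\rho)$. Since $\int_0^1\rho^{\gamma-1}\tilde f\,d\rho=0$, the equation $\Xi''+(\gamma-1)\Xi'/\rho=\tilde f$ has a solution which is constant near $0$ and vanishes near $[1,\infty)$. The function $\chi=\Psi\,\Xi(|y|)$ satisfies $L\chi=\Psi\tilde f(|y|)$, so
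\[
I_k-32^\sigma I_{k+1}=\int_{B_1^+}t^s\phi_2\,L\chi .
\]
For $s\ge1$, the claim now follows from Lemma \ref{lem:layer}(i) and (iv).

For $s<1$, let $\zeta=\pa_2\chi$. Away from the origin, $\zeta$ is the product of $\Psi$ and a smooth function which is even in $t$. Thus $\zeta(0,x_2)=0$ for $x_2>0$, while $a(x_2)=0$ for $x_2<0$. In $L^2(B_\rho^+\setminus B^+_{\rho/2},\,t^sdy)$, scaling and Lemma \ref{lem:thin}(i) give
\[
\|\nabla\zeta\|+\rho^{-1}\|\zeta\|\le C\rho^{\sigma-1+s/2},\qquad\|\nabla\phi\|\le C\rho^{1+s/2},\qquad\|G\|\le Cm_k^{1+\delta}\rho^{1+s/2}.
\]
The product of the first bound with either of the others contains the factor $\rho^{\sigma+s}$, which is summable over dyadic $\rho$. We may therefore cut off $\zeta$ near the origin, insert it in \eqref{eq:weak} and pass to the limit. This gives
\[
\Big|\int t^s\nabla\phi\cdot\nabla\zeta\Big|=\Big|\int t^sG\cdot\nabla\zeta\Big|\le Cm_k^{1+\delta}.
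\]
We now integrate by parts on the left. There is no boundary term on $\{t=0\}$: for $x_2>0$ we have $\phi=0$ and $t^s\zeta_t$ is locally bounded, and for $x_2<0$ we have $t^s\zeta_t=0$. The term on $\pa B_\rho$ is $O(\rho^{\sigma+s})$, since $|\phi|\le C|y|$. Hence $\int t^s\nabla\phi\cdot\nabla\zeta=-\int t^s\phi\,\pa_2L\chi=\int t^s\phi_2L\chi$, and \eqref{eq:mean} is proved.

\step{Step 4: Conclusion.} Recall that $I_k$ is comparable to $m_k\le C\omega(r_k)$. For large $k$, \eqref{eq:mean} has the following consequences.
\begin{itemize}
\item If $s<1$, then $I_{k+1}\ge32^{-\sigma}I_k(1-Cr_k^{\sigma\delta})$, so $I_k\ge cr_k^\sigma$.
\item If $s=1$, then $(\log I_{k+1})^2\le(\log I_k)^2+C$, so $I_k\ge e^{-C\sqrt k}$.
\item If $s>1$, then $I_{k+1}^{1-s}\le I_k^{1-s}+C$, so $I_k\ge ck^{-1/(s-1)}$.
\end{itemize}
Thus $\nu(r)\ge c\,\omega(r)$ for all small $r$, with a larger $c_0$ if $s=1$.

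Finally, let $v=u_{-re_2,r}$. It is $Cm(r)$-flat by Lemma \ref{lem:hodo}(iii), and it vanishes near $\Pi\cap B_{1/2}$. Take $h$ from Corollary \ref{cor:prop} with $\eta=1/2$. We have $\pa_2v\ge0$, and by Step 2, $\pa_2v\ge c\nu(r)\pa_1v$ in $B_{1/2}\cap\{x_1\ge h\}$. By part (a) of the corollary, the last inequality holds in $B_{1/4}$ with half the constant. Therefore $-\psi'(-r)\ge c\,\nu(r)\ge c\,\omega(r)$, while $\psi'(0)=0$.
\end{proof}

\end{document}
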